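\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cVD}{\textsc{Cluster-VD}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{A Simpler Approximation Algorithm for Hitting $3$-Vertex Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cluster vertex deletion problem asks for a cheapest set of vertices that meets all induced three-vertex paths of a vertex-weighted graph. Fiorini, Joret, and Schaudt approximated it within $9/4$, and Aprile, Drescher, Fiorini, and Huynh later reached the ratio $2$. We give a short, self-contained proof of the second result, and hence of the first. Like the earlier proofs, it uses the local ratio technique. The difference is that the structural analysis of the neighborhood of a vertex is replaced by a vertex-by-vertex induction, whose only new ingredient is the exchange of one vertex for another in a clique.
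\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We consider only finite undirected graphs without loops or parallel edges. An instance of the \emph{cluster vertex deletion problem} (\cVD) consists of a graph $G$ and costs $c : V(G) \to \R_+$. The goal is to delete a set of vertices of least total cost so that a disjoint union of cliques remains. This amounts to meeting every induced copy of the three-vertex path $P_3$.

Since the sets to be met have three elements, the ratio $3$ is easy to achieve. On the other hand, attaching a leaf to each vertex turns an instance of \VC{} into an equivalent instance of \cVD{}, so ratios below $2$ are UGC-hard~\cite{KR08}. (A recent preprint~\cite{OpenAI26} strengthens this hardness result for \VC{} to NP-hardness.) The main theorem of Fiorini, Joret, and Schaudt~\cite{FJS20} is that the ratio $9/4$ can be achieved. We prove it in the following stronger form, which they conjectured and which is due to Aprile, Drescher, Fiorini, and Huynh~\cite{ADFH23}.

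\begin{theorem} \label{thm:main}
There is a deterministic polynomial-time $2$-approximation algorithm for \cVD{} with arbitrary nonnegative costs. In particular, \cVD{} can be approximated within $9/4$.
\end{theorem}

Our contribution is a simpler proof. It is given in full and relies on no outside result.

\paragraph{\bf Previous Work.}

The problem has a long record in parameterized complexity; see for instance~\cite{HKMN10,BCKP16,Tsur19}. It was recently solved exactly on chordal graphs by Cao and Li~\cite{CL26}.

You, Wang, and Cao~\cite{YWC17} were the first to beat the ratio $3$, obtaining $5/2$ for unit costs. For general costs, Fiorini, Joret, and Schaudt obtained $7/3$~\cite{FJS16} and then $9/4$~\cite{FJS20}. Their $9/4$-approximation eliminates true twins, $4$-cycles, and $5$-cliques, and then puts weights around a vertex of maximum degree by a case analysis.

The simplest earlier proof that we know, for either $9/4$ or $2$, is that of Aprile et al.~\cite{ADFH23}. They fix any vertex $v$ of a twin-free graph, dispose of holes in $N(v)$, and remove the vertices at distance two from $v$ by induction. Most of their work goes into the base case of this induction, in which $v$ is adjacent to all other vertices. It takes four steps:
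\begin{enumerate}
\item a separate weighting rules out an induced $2P_3$ in $N(v)$;
\item a clique tree of $G[N(v)]$ yields a clique meeting all its induced $P_3$'s;
\item the staircase structure of the edges leaving this clique yields a family of stable sets, which defines the weights on $N(v)$;
\item the weight of $v$ is chosen by comparing two bounds.
\end{enumerate}

\paragraph{\bf Our approach.}

The local ratio technique~\cite{BBFR04} reduces the problem to finding weights under which any two inclusionwise minimal solutions are within a factor $2$ of each other. As in~\cite{FJS20,ADFH23}, we look for integer weights that are positive on the closed neighborhood $N[v]$ and whose total is at most twice the optimum plus one. This suffices because a minimal solution never contains all of $N[v]$.

A star with center $v$ shows the idea. With two leaves, unit weights will do. For each further leaf $z$, give $z$ weight $1$ and raise the weight of $v$ by $1$. The total grows by $2$, and the optimum grows by at least $1$. Indeed, a solution that deletes $v$ or $z$ pays one of the two new units. A solution that keeps both was already wasteful under the old weights, since it could have kept an old leaf $y$ in place of $z$.

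This exchange works whenever $v$ is adjacent to all other vertices and $y,z$ are nonadjacent with $N(z) \subseteq N(y)$. In the absence of twins and holes, such a pair always exists. So the induction need not stop at $N[v]$: it can continue until $v$ is the only vertex left, and steps (1)--(4) disappear.

The remaining ingredients are borrowed. Merging twins comes from~\cite{FJS16,FJS20}. The weighting of a hole together with $v$ comes from~\cite[Section~2.1]{ADFH23}. Lemma~\ref{lem:twins} is the inductive step of~\cite[Section~2.3]{ADFH23}, itself inspired by~\cite[Lemma~3]{FJS20}; we also apply it to neighbors of $v$. Lemma~\ref{lem:pair} is an elementary fact on chordal graphs, which we prove by a variant of Dirac's separator argument~\cite{Dirac61}.

\section{Definitions and Preliminaries} \label{sec:def}

We write $N(v)$ for the set of neighbors of $v$, and $N[v] := N(v) \cup \{v\}$. For $w : V(G) \to \R$ and $X \subseteq V(G)$, let $w(X) := \sum_{u \in X} w(u)$ and $w(G) := w(V(G))$. A set $X$ is a \emph{hitting set} of $G$ if $G - X$ has no induced $P_3$, that is, if all components of $G - X$ are cliques. \emph{Minimal} always means inclusionwise minimal.

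Two distinct vertices $u,u'$ are \emph{(true) twins} if $N[u] = N[u']$, and a graph without twins is \emph{twin-free}. Grouping the vertices with equal closed neighborhoods partitions $V(G)$ into \emph{twin classes}. Every closed neighborhood is a union of twin classes. Hence the subgraph induced by one \emph{representative} from each class is twin-free, and up to isomorphism it does not depend on the choice of representatives.

A \emph{hole} is an induced cycle with at least four vertices. If two nonadjacent neighbors of a vertex $y$ are joined by a path whose inner vertices avoid $N[y]$, then a shortest such path forms a hole with $y$. Conversely, any three consecutive vertices of a hole are in this situation. Thus, by trying all triples, we can find a hole in polynomial time if there is one.

\section{Tools} \label{sec:tools}

\subsection{True Twins and Nested Neighborhoods}

Call a weighting $w : V(G) \to \Z_{\geq 0}$ \emph{balanced} if
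\[
w(G) \leq 2\,w(X) + 1 \qquad \text{for every hitting set $X$ of $G$.}
\]
The first lemma extends a balanced weighting when a vertex is put back into the graph.

\begin{lemma} \label{lem:twins}
Let $z$ be a vertex of a twin-free graph $G$, and let $G'$ be induced by one representative from each twin class of $G - z$. Given a balanced weighting $w'$ of $G'$, give each vertex of $G - z$ the weight of its representative, and give $z$ the weight $w'(U)$, where $U$ is the set of representatives of the classes with more than one vertex. The resulting weighting $w$ of $G$ is balanced, and $w(G) \leq 3\,w'(G')$.
\end{lemma}

\begin{proof}
If $u,u'$ are twins in $G - z$, then $z$ is adjacent to exactly one of them, as $G$ is twin-free. So $\{u,u',z\}$ induces a $P_3$, and no class has three vertices. Write $u'$ for the twin of $u \in U$. We have $w(G) = w'(G') + 2\,w'(U) \leq 3\,w'(G')$.

Let $X$ be a hitting set of $G$, and let $X'$ be the set of representatives of the classes contained in $X$. Picking a vertex outside $X$ from each of the other classes gives an induced copy of $G' - X'$ in $G - X$. Hence $X'$ is a hitting set of $G'$. For $u \in U$, the set $X$ contains at least one vertex of $\{u,u',z\}$, and at least two if $u \in X'$. Therefore
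\[
w(X) = w'(X' \setminus U) + \sum_{u \in U} w'(u)\,\bigl|X \cap \{u,u',z\}\bigr| \geq w'(X') + w'(U),
\]
and so $2\,w(X) + 1 \geq w'(G') + 2\,w'(U) = w(G)$.
\end{proof}

The second lemma tells us which vertex to remove.

\begin{lemma} \label{lem:pair}
Every twin-free graph $G$ with at least two vertices and no hole has distinct nonadjacent vertices $y,z$ with $N(z) \subseteq N(y)$.
\end{lemma}

\begin{proof}
As $G$ is not complete, we can choose a vertex $y$ and a component of $G - N[y]$, with vertex set $Z$. Make both choices so that $|Z|$ is minimum. Let $S$ be the set of vertices outside $Z$ with a neighbor in $Z$. Then $S \subseteq N(y)$. Moreover $S$ is a clique, since two nonadjacent vertices of $S$ would be joined by a path through $Z$, giving a hole.

If $t \in S \cup Z$ satisfies $S \subseteq N[t]$, then $Z \subseteq N[t]$: otherwise, as $N[t]$ contains $S$ and meets $Z$, some component of $G - N[t]$ would be properly contained in $Z$. This applies to every $t \in S$, so all edges between $S$ and $Z$ are present. It then applies to every $t \in Z$, and shows that $N[t] = S \cup Z$. Since $G$ is twin-free, $Z$ consists of a single vertex $z$, and $N(z) = S \subseteq N(y)$.
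\end{proof}

\subsection{Good Weightings}

The next lemma is the heart of the proof.

\begin{lemma} \label{lem:main}
Let $v$ be a vertex of an $n$-vertex twin-free graph $G$ such that $G[N(v)]$ has no hole. Then $G$ has a balanced weighting that is positive on $N[v]$ and has total weight less than $3^n$. It can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n = 1$, give $v$ weight $1$. Otherwise, choose a vertex $z \neq v$ as follows.
\begin{itemize}
\item If $N[v] \neq V(G)$, let $z$ be any vertex outside $N[v]$.
\item If $N[v] = V(G)$, then $v$ lies on no hole, so $G$ has no hole. Take $y,z$ as in Lemma~\ref{lem:pair}. Being nonadjacent, both differ from $v$.
\end{itemize}
Form $G'$ as in Lemma~\ref{lem:twins}, with $v$ representing its class. It is a twin-free induced subgraph of $G$, so induction applies to $G'$ and $v$. Lemma~\ref{lem:twins} then gives a balanced weighting $w$ of $G$. Each vertex of $N[v] \setminus \{z\}$ has its representative in $N[v]$, and thus has positive weight.

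We are done unless $z \in N[v]$ and $w(z) = 0$. In that case $N[v] = V(G)$, and we let $w^+$ be obtained from $w$ by adding $1$ to the weights of $v$ and $z$. We claim that for each hitting set $X$ there is a hitting set $X^*$ with
\[
w^+(X) \geq w(X^*) + 1.
\]
If $X$ contains $v$ or $z$, take $X^* := X$. Otherwise $G - X$ is connected, because it contains $v$, so $K := V(G) \setminus X$ is a clique. As $z \in K$, we have $y \notin K$ and $K \setminus \{z\} \subseteq N(z) \subseteq N(y)$. Exchanging $z$ for $y$ in $K$ therefore gives another clique. Its complement $X^*$ is a hitting set, and $w(X^*) = w(X) - w(y) + w(z) \leq w(X) - 1$. This proves the claim. It follows that
\[
2\,w^+(X) + 1 \geq 2\,w(X^*) + 3 \geq w(G) + 2 = w^+(G),
\]
so $w^+$ is balanced. It is also positive on $N[v]$.

In all cases the total weight is at most $3(3^{n-1} - 1) + 2 < 3^n$. The construction makes one recursive call, and $y,z$ can be found by trying all pairs, so it takes polynomial time.
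\end{proof}

Say that $w : V(G) \to \Z$ is \emph{good} if it has a positive value and
\[
w(X) \leq 2\,w(Y) \qquad \text{for all minimal hitting sets $X,Y$ of $G$.}
\]
We allow negative values so that the algorithm needs no separate rule for merging twins.

\begin{lemma} \label{lem:good}
For every graph $G$ with $n \geq 1$ vertices, we can compute in polynomial time a good weighting $w$ with $w(G) \geq 0$ and all values at most $3^n$ in absolute value.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and let $X,Y$ be any minimal hitting sets. Vertices whose weight is not specified get weight $0$.\smallskip

\noindent\emph{Case 1. $G$ has twins $u,u'$.} Let $w(u) := 1$ and $w(u') := -1$. If a hitting set contains just one of $u,u'$, that vertex can be dropped from it, as it simply joins the clique of its twin. So a minimal hitting set contains both or neither, and $w(X) = w(Y) = 0$.\smallskip

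\noindent\emph{Case 2. $G$ is twin-free and $G[N(v)]$ has a hole, of length $k$.} Give weight $1$ to each vertex of the hole, and weight $k - 4$ to $v$. Deleting one vertex of a hole leaves an induced $P_3$, so $Y$ contains at least two vertices of the hole. If $v \notin Y$, then $N(v) \setminus Y$ is a clique, so $Y$ contains at least $k - 2$ of them. Whether or not $v \in Y$, we get $w(Y) \geq k - 2$. Hence $w(X) \leq w(G) = 2k - 4 \leq 2\,w(Y)$.\smallskip

\noindent\emph{Case 3. $G$ is twin-free and $G[N(v)]$ has no hole.} Take $w$ from Lemma~\ref{lem:main}. The set $X$ does not contain all of $N[v]$, since otherwise $v$ could be dropped from it and left as an isolated vertex. Hence $w(X) \leq w(G) - 1 \leq 2\,w(Y)$.
\end{proof}

\section{Algorithm} \label{sec:algo}

Algorithm~\ref{algo} is the standard local ratio recursion, run with the weightings of Lemma~\ref{lem:good}.

\begin{algorithm}
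\caption{$\textsc{Hit}(G,c)$} \label{algo}
\begin{algorithmic}[1]
\REQUIRE a graph $G$ with nonnegative vertex costs $c$
\ENSURE a minimal hitting set of $G$
\STATE{if $G$ has no vertices, return $\varnothing$}
\STATE{$w \leftarrow$ the good weighting of $G$ given by Lemma~\ref{lem:good}}
\STATE{$u \leftarrow$ a vertex minimizing $c(u)/w(u)$ subject to $w(u) > 0$}
\STATE{$\lambda \leftarrow c(u)/w(u)$ and $c' \leftarrow c - \lambda w$}
\STATE{$X' \leftarrow \textsc{Hit}(G - u,\ c'|_{V(G) \setminus \{u\}})$}
\STATE{return $X'$ if it is a hitting set of $G$, and $X' \cup \{u\}$ otherwise}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n := |V(G)|$ that the output $X$ is a minimal hitting set of at most twice the optimal cost. This is clear for $n = 0$. For $n \geq 1$, the choice of $u$ ensures that $\lambda \geq 0$, $c' \geq 0$, and $c'(u) = 0$, so induction applies to the recursive call.

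The set $X$ is a hitting set of $G$. No vertex of $X'$ can be dropped from it, because $X'$ is minimal in $G - u$, and $u$ is included only when it is needed. So $X$ is minimal.

Let $Y$ be a hitting set of $G$ of minimum $c$-cost. As $c \geq 0$, we may take $Y$ minimal. Since $Y \setminus \{u\}$ is a hitting set of $G - u$ and $c'(u) = 0$, induction gives $c'(X) = c'(X') \leq 2\,c'(Y)$. Since $w$ is good, $w(X) \leq 2\,w(Y)$. Therefore
\[
c(X) = c'(X) + \lambda\,w(X) \leq 2\,c'(Y) + 2\lambda\,w(Y) = 2\,c(Y).
\]

There are $n$ recursive calls, each performing polynomially many operations. For rational costs, the numbers also have polynomial size: the costs remain nonnegative, their sum never increases, and each call multiplies their common denominator by at most $3^n$.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

Apart from twins and holes, two local operations produce all the weights needed for the ratio $2$: splitting twins, and adding a vertex whose neighborhood lies inside that of a nonneighbor. They also explain weightings previously found by hand. On a star with $d \geq 2$ leaves they put weight $d - 1$ on the center, as in the introduction of~\cite{FJS20}. When $G - v$ is a bull, $N[v] = V(G)$, and $z$ is a pendant vertex of the bull, they put weight $2$ on $z$ and weight $1$ elsewhere, which is the exceptional weighting in the case analysis of~\cite{FJS20}.

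We have aimed at a short proof rather than a fast algorithm, and have not tried to match the $O(n^4)$ running time obtained in~\cite{ADFH23}.

\end{document}
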